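\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Sl}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Conservation laws of deformed KdV]{The polynomial conservation laws of the $q$--deformed KdV hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $N$th $q$--deformed KdV hierarchy by hamiltonians of degrees divisible by $N$, as conjectured by E.~Frenkel, and show that the extended hierarchy is bihamiltonian. We then prove that it is complete whenever $q$ is not a root of unity. A polynomial functional, local or not, which commutes in the $\mathcal W$--algebra bracket with one non-constant polynomial in the hamiltonians is itself a polynomial in the hamiltonians. We also find all polynomial conservation laws for $\mathfrak{gl}_N$, where the additional hamiltonians do not exist.
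\end{abstract}

\maketitle

\section{Introduction.}

The $N$th $q$--deformed KdV hierarchy of E.~Frenkel \cite{F} is a system of Lax equations on the $q$--difference operator
\begin{equation}\label{L}
L=D^N+u_1(z)D^{N-1}+\ldots+u_N(z),\qquad Dz=qzD.
\end{equation}
Its hamiltonians $H_n$ are labeled by the positive integers not divisible by $N$. The main theorem of \cite{F} (see \cite{PS} for a proof) says that they commute with respect to two Poisson brackets and have the heredity property $\{\cdot,H_n\}_2=\{\cdot,H_{n+N}\}_1$. The second bracket is that of the $q$--deformed $\mathcal W$--algebra \cite{FR} of $\mathfrak{gl}_N$, or of $\mathfrak{sl}_N$ if one sets $u_N=(-1)^N$.

Frenkel conjectured \cite[Sect.~3.6]{F} that there are further series, of degrees divisible by $N$, which commute with the $H_n$ in both brackets. For $\mathfrak{sl}_2$ he announced their existence, expected them to have the heredity property, and asked for the corresponding equations.

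Here we settle these questions and find all polynomial conservation laws. Let $N\geq2$, and let $q\in\C^\times$ be any number which is not a root of unity. For constant $u_N$ we define hamiltonians $H_N,H_{2N},\ldots$ and show that Frenkel's theorem holds for the entire sequence $H_1,H_2,H_3,\ldots$ (Theorem~\ref{one}). This sequence freely generates a maximal Poisson commutative algebra $\A$ (Theorem~\ref{two}). Our main result is that $\A$ {\em is the centralizer of each of its non-constant elements} in the second bracket (Theorem~\ref{three}). The centralizer is taken among all series of bounded degree in the Fourier coefficients of $L$, with no locality, rationality or growth condition. In particular, every polynomial conservation law of any one equation of the hierarchy lies in $\A$. If $u_N$ is allowed to vary, only the original hamiltonians and the functionals of $u_N$ survive (Theorem~\ref{four}). Thus the conjecture is true for $\mathfrak{sl}_N$ and false for $\mathfrak{gl}_N$.

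The additional equations involve the logarithm of $L$, a device used by Carlet, Dubrovin and Zhang for the Toda hierarchies \cite{CDZ,C}. Takasaki \cite{T}, motivated by \cite{BR}, wrote such Lax equations for the operator \eqref{L}, without hamiltonians. For $N=2$ their bihamiltonian recursion was obtained by Liu, Qu, Wang and Zhang \cite{LQWZ}. Commuting families with a member in each degree are also known in elliptic and quantum versions of the $\mathcal W$--algebra \cite{FO,FKSW}. Theorem~\ref{one} is close to these works. To our knowledge, the completeness statements are new even for $N=2$. For the ordinary KdV equation, the classical result of this kind \cite{KMGZ} concerns local conservation laws. Our proof of Theorem~\ref{two} is modeled on Kostant's slice \cite{K}. The study of conservation laws through resonances, used for Theorem~\ref{three}, goes back to Poincar\'e and Birkhoff, and for wave equations to Zakharov and Schulman \cite{ZS}.

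We do not treat other Lie algebras or the quantum $\mathcal W$--algebra.

In Sect.~2 we fix the class of functionals and recall the two brackets. In Sect.~3 we construct the extended hierarchy and prove that it is maximal. Sect.~4 deals with the conservation laws of a single equation, and Sect.~5 with $\mathfrak{gl}_N$.

\section{The phase space and its Poisson structures.}

\subsection{Operators and functionals.}
Let $\mathcal P$ be the ring of series $Y=\sum_{i\leq i_0}y_i(z)D^i$ with $y_i\in\C[z,z^{-1}]$. We write $Y_+$, $Y_-$, $Y_{>0}$ for the parts of $Y$ with $i\geq0$, $i<0$, $i>0$, and set $\Res Y=y_0$. The coefficient of $z^m$ in $f(z)$ is denoted by $f[m]$, and $\int f=f[0]$. Then $\Tr=\int\Res$ is a trace on $\mathcal P$. We put $\pa=z\,d/dz$ and $Y'=[\pa,Y]$, so that $\Tr Y'=0$. Note that $\Res$ is multiplicative on operators with $Y_-=0$.

Let $\M\subset\mathcal P$ be the space of operators \eqref{L}, and let $\M_c$ be its affine subspace $u_N=c$, where $c\in\C$. The variables of \cite{F} are $t_i=(-1)^iu_i$. We set $u_0=1$.

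A {\em polynomial functional} on $\M$ or $\M_c$ is a series of bounded degree in the coordinates $u_i[m]$, with arbitrary complex coefficients. At each point it is a finite sum. The $q$--local functionals of \cite{F} are of this kind. We give $u_i[m]$ {\em weight} $i$ and {\em momentum} $m$, and we give $c$ weight $N$.

\subsection{Hamiltonian structures.}
A polynomial functional $G$ of definite momentum has a gradient $dG\in\mathcal P$, defined by $\delta G=\Tr(dG\,\delta L)$. For $i=1,2$, the bracket $\{F,G\}_i$ on $\M_c$ is the derivative of $F$ along the vector field $V_i(dG)$, where
\begin{align*}
V_1(Y)&=[Y_-,L]_{>0},\\
V_2(Y)&=L(YL)_+-(LY)_+L+\varphi(q^Nz)L-L\varphi(z),
\end{align*}
and $\varphi(q^Nz)-\varphi(z)=\Res[L,Y]$. Thus $\{F,G\}_1=\Tr L[dF_-,dG_-]$ is the Lie--Poisson bracket of \cite[Sect.~3.4]{F}. For the operator form of the second bracket, see \cite{PS}. Multiplying out, we find that for $Y=D^{j-N}y(z)$ the coefficient of $D^{N-i}$ in $V_2(Y)$ is
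\begin{equation}\label{p2}
\sum_{a+b=i+j}(\mathbf 1_{b\leq j}-\mathbf 1_{a\leq j})\,u_a\,D^{j-a}(u_by)
+u_i\,\frac{(1-D^{-i})(1-D^{j-N})}{1-D^{-N}}(u_jy),
\end{equation}
where the fraction is zero on constants. This is the second bracket of \cite[Sect.~3.3]{F}, and it is also defined on $\M$. Both $V_1(Y)$ and $V_2(Y)$ vanish if $Y_-=0$ or if $Y$ has order at most $-N$. Hence the choice of the gradient does not matter.

\section{The extended hierarchy.}

\subsection{Lax form of the equations.}
For $L\in\M$ there are unique series $W=1+\sum_{i>0}w_i(z)D^{-i}$ and $\ell(D)=D^N+\sum_{i>0}\ell_iD^{N-i}$, with $\int w_i=0$ and $\ell_i\in\C$, such that
\begin{equation}\label{dress}
LW=W\ell(D).
\end{equation}
Indeed, \eqref{dress} expresses $w_i(q^Nz)-w_i(z)-\ell_i$ through the preceding coefficients. Both $w_i$ and $\ell_i$ depend polynomially on $L$ and have weight $i$. We set
$$L^{n/N}=W\ell(D)^{n/N}W^{-1},\qquad U=-W'W^{-1}.$$
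The operator $\pa+U=W\pa W^{-1}$ commutes with $L$, so that
\begin{equation}\label{LU}
[L^k,U]=(L^k)'.
\end{equation}
Define
\begin{align*}
A_n&=(L^{n/N})_+,& H_n&=\frac Nn\Tr L^{n/N}\qquad(N\nmid n),\\
A_{kN}&=L^k\pa+(L^kU)_+,& H_{kN}&=\frac1k\Tr L^kU.
\end{align*}
This gives $A_n$ for $n\geq0$ and $H_n$ for $n\geq1$. The functional $H_n$ has weight $n$ and momentum $0$. The $n$th equation of the extended hierarchy is the vector field
\begin{equation}\label{lax}
X_nL=[L,A_n]=[(Y_n)_-,L],
\end{equation}
where $Y_n=L^{n/N}$ for $N\nmid n$, and $Y_{kN}=L^kU$. The first expression has no negative powers of $D$, and the second has order less than $N$. Moreover, $X_nu_N=0$ for $N\nmid n$, while $X_{kN}u_N=-u_N^ku_N'$. Therefore all $X_n$ are tangent to $\M_c$. They preserve momentum, and $X_n$ raises weight by $n$. Since $X_0L=-L'$, the field $X_0$ multiplies a functional of momentum $m$ by $-m$.

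\subsection{Hamiltonian form of the equations.}
From here to the end of Sect.~4 we work on $\M_c$.

\begin{thm}\label{one}
We have $X_n=\{\cdot,H_{n+N}\}_1$ for all $n\geq0$, and $X_n=\{\cdot,H_n\}_2$ for all $n\geq1$. For all $m,n\geq1$,
$$\{H_m,H_n\}_1=\{H_m,H_n\}_2=0.$$
In particular, the vector fields $X_n$ commute.
\end{thm}

\begin{proof}
For $N\nmid n$ the trace property gives $dH_n=L^{n/N-1}$. We claim that
\begin{equation}\label{grad}
\delta H_{kN}=\Tr(L^{k-1}U\,\delta L)\qquad\text{if } L\in\M \text{ and }\Res\delta L=0.
\end{equation}
Put $Z=\delta W\cdot W^{-1}$. Then $\delta U=-Z'+[Z,U]$, and \eqref{LU} gives
$$\Tr L^k\delta U=\Tr Z\bigl((L^k)'+[U,L^k]\bigr)=0.$$
Next, for $a+b=k-1$ we have $L^bUL^a=L^{k-1}U-L^b(L^a)'$. The last term has no negative powers of $D$, so its product with $\delta L$ has zero trace. Summing over $a$ proves \eqref{grad}.

Thus $dH_{n+N}=Y_n$, and $V_1(Y_n)=X_nL$ by \eqref{lax}. For $N\nmid n$ the equality $V_2(dH_n)=[L,A_n]$ is immediate. For $Y=L^{k-1}U$ we have $LY=L^kU$ and $YL=L^kU-L^{k-1}L'$. Hence $\Res[L,Y]=u_N^{k-1}u_N'=0$, and
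$$V_2(Y)=[L,(L^kU)_+]-L^kL'=[L,A_{kN}].$$

Now $\{H_m,H_n\}_2=-\{H_{n+N},H_m\}_1$. This vanishes for $m<N$, since then $V_1(dH_m)=[L^{m/N-1},L]_{>0}=0$. For $m\geq N$ it equals $-X_{m-N}H_{n+N}$, which is $0$ if $m=N$ and $\{H_{m-N},H_{n+N}\}_2$ if $m>N$. By induction on $m$ all second brackets vanish. Finally, $\{H_m,H_n\}_1$ is zero for $n<N$ and equals $X_{n-N}H_m=0$ otherwise.
\end{proof}

We put $\A=\C[H_1,H_2,\ldots]$. Observe that $\Tr L^{n/N}=\Res\ell(D)^{n/N}$ equals $\frac nN\ell_n$ plus a polynomial in $\ell_1,\ldots,\ell_{n-1}$. Since $\Tr L^k=c^k$, all $\ell_i$ lie in $\A$. For $n<N$ we also see that $H_n$ is $u_n[0]$ plus a functional of $u_1,\ldots,u_{n-1}$.

\subsection{An example and the degrees.}
For $N=2$ we have $w_1[m]=u_1[m]/(1-q^{2m})$ for $m\neq0$, and \eqref{grad} gives
$$H_2=-\sum_{m>0}\frac{mq^m}{1-q^{2m}}\,u_1[m]u_1[-m].$$
Up to sign, this is the series $J_2$ of \cite{F}. In general the coefficients of $H_{kN}$ are rational in the $q^{m_i}$ and linear in the momenta $m_i$, once it is specified which partial sums of the $m_i$ vanish. The next lemma completes the proof of Frenkel's conjecture.

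\begin{lem}
The series $H_n$ has degree exactly $n$.
\end{lem}

\begin{proof}
As the weight is $n$, it is enough to find a monomial involving only $u_1$. Put $\eta=z^{-1}D^{-1}$ and $t=q^{-N}$, and take $L=(1+\eta)D^N$. Then $\ell(D)=D^N$ and $W=w(\eta)$, where $w(\eta)=(1+\eta)w(t\eta)$. This equation implies
$$\frac{w(\eta)}{w(a\eta)}=\sum_{i\geq0}\eta^i\prod_{l=0}^{i-1}\frac{t^l-a}{1-t^{l+1}}.$$
For $N\nmid n$, the operator $dH_n\cdot D^{N-n}$ is the value of this series at $a=q^{N-n}$. For $N\mid n$, it is obtained by first applying $-a\,\pa/\pa a$. The coefficient of $\eta^{n-1}$ does not vanish at this point in the first case, and has a simple zero there in the second. Hence $\pa H_n/\pa u_1[n-1]\neq0$ at $L$.
\end{proof}

\subsection{Maximality.}
Let $\Sl\subset\M_c$ consist of the operators
$$D^N+z^{-1}D+c+\sum_{i=1}^{N-1}f_i(z)D^i,\qquad f_i\in\C[z].$$
Write $\xi_\nu=u_i[m]$, where $1\leq i<N$ and $\nu=i+(N-1)m$. This labels the coordinates on $\M_c$ by all integers. The slice $\Sl$ is given by $\xi_0=1$ and $\xi_\nu=0$ for $\nu<0$.

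\begin{thm}\label{two}
The $H_n$ are algebraically independent, and restriction to $\Sl$ is an isomorphism $\A\to\C[\xi_1,\xi_2,\ldots]$. A polynomial functional killed by all $X_n$, $n\geq0$, belongs to $\A$.
\end{thm}

\begin{proof}
Give $\xi_\nu$ degree $\nu$ and $c$ degree $N$. Then $H_n$ and $X_n\xi_\nu$ are homogeneous of degrees $n$ and $n+\nu$. Hence on $\Sl$ we have
\begin{gather}
H_n=\kappa_n\xi_n+(\text{a polynomial in }c,\xi_1,\ldots,\xi_{n-1}),\label{tri1}\\
X_n\xi_{-n}=\kappa_n',\qquad X_n\xi_{-\nu}=0\quad(\nu>n),\label{tri2}
\end{gather}
with constants $\kappa_n,\kappa_n'$ independent of $c$. At the point $L_*=D^N+z^{-1}D$ of $\M_0$ we get $dH_n=\kappa_nd\xi_n$ and $X_n=\kappa_n'\,\pa/\pa\xi_{-n}$.

We check that $V_2(d\xi_n)\neq0$ at $L_*$ for $n\geq1$. Let $\xi_n=u_j[m]$, so that $m\geq0$ and $y=z^{-m}$ in \eqref{p2}. If $j=N-1$, take $i=N-1$. The sum in \eqref{p2} vanishes and the last term does not. If $j<N-1$, take $i=N-1-j$. Then \eqref{p2} equals $(q^{mi}-q^{-j(m+1)})z^{-m-1}$, which is non-zero because $mi+j(m+1)=n$.

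By Theorem~\ref{one}, $\kappa_n\neq0$ therefore implies $\kappa'_n\neq0$, and $\kappa_n'\neq0$ implies $\kappa_{n+N}\neq0$. Since $\kappa_0'=1$ and $\kappa_1=\ldots=\kappa_{N-1}=1$, all these constants are non-zero. The first assertion now follows from \eqref{tri1}.

Let $F$ be killed by all $X_n$. It has momentum $0$ and bounded weight, so $F|_{\Sl}$ is a polynomial in finitely many $\xi_\nu$. Subtracting an element of $\A$, we may assume that $F|_{\Sl}=0$. By \eqref{tri2}, at each point of $\Sl$ the vectors $X_n$ span a complement to the tangent space of $\Sl$. Suppose that all derivatives of $F$ of order less than $r$ vanish on $\Sl$. At a point of $\Sl$, the $r$th differential of $F$ then vanishes if one argument is tangent to $\Sl$. It also vanishes if one argument is $X_n$, as we see by differentiating $X_nF=0$ in the other $r-1$ directions. So it is zero. By induction $F=0$.
\end{proof}

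\begin{rem}\label{param}
Suppose that $F$ is killed by all $X_n$, depends polynomially on $c$, and has weight at most $d$. Then \eqref{tri1} expresses $F$ as a polynomial of weight at most $d$ in $c$ and the $H_n$.\qed
\end{rem}

\section{Conservation laws of a single equation.}

\begin{thm}\label{three}
Let $X=\sum_{n\geq0}g_nX_n$ be a finite sum with $g_n\in\A$, where $g_n\neq0$ for some $n\geq1$. A polynomial functional $F$ on $\M_c$ satisfies $XF=0$ if and only if $F\in\A$.

In particular, $\A$ is the centralizer of every $G\in\A\setminus\C$ in the second bracket, and of every $G\in\A\setminus\C[H_1,\ldots,H_N]$ in the first.
\end{thm}

By Theorem~\ref{two}, we have to show that $XF=0$ implies $X_nF=0$ for all $n$. We expand $F$ near a constant operator. The frequencies of the linearized equation may satisfy accidental linear relations, for instance when $q$ is rational. We avoid these by passing to generic momenta. A resonant term of $F$ then forces terms of arbitrarily high degree, which a polynomial functional cannot have.

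\subsection{Expansion near a constant operator.}
Choose a polynomial $p(\zeta)=\zeta^N+s_1\zeta^{N-1}+\ldots+s_{N-1}\zeta+c$ such that:
\begin{enumerate}
\item[(i)] $s_1s_{N-1}\neq0$, and the curve $C$ given by $\frac{p(x)-p(y)}{x-y}=0$ has smooth projective closure, so that it is irreducible;
\item[(ii)] the polynomials $(p(q^m\zeta)-p(\zeta))/\zeta$, $m\neq0$, have simple roots;
\item[(iii)] they have no roots in common with each other or with $dp/d\zeta$.
\end{enumerate}
These conditions exclude only countably many proper subvarieties. For smoothness and (ii), consider $\zeta^N-\zeta+c$. For (iii) with $N=2$, the roots are $-s_1/(1+q^m)$, $m\in\Z$. For $N\geq3$, a common root at a given $x\neq0$ imposes two independent affine conditions on $s_{N-2},s_{N-1}$.

A {\em mode} is a symbol $\al=(m,j)$ with $m\in\Z$ and $1\leq j<N$. Its momentum is $m_\al=m$, and we put $\bar\al=(-m,j)$. For $m\neq0$, number the roots in (ii) as $x_\al$, in such a way that $x_{\bar\al}=q^mx_\al$. Write
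$$L=p(D)+\sum_mz^ma_m(D),\qquad a_m\in\operatorname{span}(\zeta,\ldots,\zeta^{N-1}).$$
We take as coordinates $v_\al=a_m(x_\al)$ for $m\neq0$, and $v_{(0,j)}=u_j[0]-s_j$. A {\em formal functional} is an arbitrary formal series in the $v_\al$.

All $X_n$ vanish at $p(D)$. The symbol of $z^{-m}[p(D),z^mh(D)]$ vanishes at $x_\al$ for every polynomial $h$. So linearizing \eqref{lax} gives $X_nv_\al=\om_n(\al)v_\al+O(v^2)$, where $\om_n(\al)=0$ if $m_\al=0$, and otherwise
\begin{equation}\label{freq}
\om_n(\al)=\beta_n(x_\al)-\beta_n(x_{\bar\al})\quad(N\nmid n),\qquad
\om_{kN}(\al)=-m_\al\,p(x_\al)^k.
\end{equation}
Here $\beta_n=(p^{n/N})_+$. Thus $\om_n$ is a regular function of the point $(m_\al,x_\al,x_{\bar\al})$ of $\C\times C$. Let $\infty$ be the point at infinity of $C$ where $y/x=e^{2\pi i/N}$. For $m_\al\neq0$, the function $\om_n$ has a pole of order exactly $n$ at $\infty$. In particular, the $\om_n$ are linearly independent.

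Let $T$ be a finite family of modes, possibly with repetitions. We denote by $m(T)$ and $\om_n(T)$ the sums over $T$, and by $F(T)$ the derivative $\prod_{\al\in T}\pa/\pa v_\al$ of $F$ at $p(D)$. Then
\begin{align}
(GF)(T)&=\sum_{S\subset T}G(S)F(T\setminus S),\label{prod}\\
(X_nF)(T)&=\om_n(T)F(T)+\sum_{\substack{S\subset T\\|S|\geq2}}\ \sum_{m_\al=m(S)}(X_nv_\al)(S)\,F\bigl(\al\sqcup(T\setminus S)\bigr).\label{merge}
\end{align}
We say that $\al\sqcup(T\setminus S)$ is obtained by {\em merging} $S$. We call $T$ {\em balanced} if each mode $\al$ of non-zero momentum occurs in it as often as $\bar\al$.

\begin{lem}\label{actions}
For each formal functional $F$ there is a formal functional $F_0$, killed by all $X_n$, such that $F-F_0$ vanishes on all balanced families.
\end{lem}

\begin{proof}
Write $W=\sum_mz^mW_m(D)$ with $W_0=1$. Equation \eqref{dress} reads
$$(\ell(\zeta)-p(q^m\zeta))W_m(\zeta)=\sum_ka_{m-k}(q^k\zeta)W_k(\zeta).$$
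Solving it degree by degree in $v$, we see that each Taylor coefficient of $\ell(\zeta)$ is a rational function of $\zeta$, and that
$$\ell(\zeta)=p(\zeta)+a_0(\zeta)+\sum_{m\neq0}\frac{a_{-m}(q^m\zeta)a_m(\zeta)}{p(\zeta)-p(q^m\zeta)}+O(v^3).$$
For $m_\al>0$, a multiple of the residue at $x_\al$ is a formal functional $I_\al=v_\al v_{\bar\al}+O(v^3)$. Put also $I_{(0,j)}=\ell_j-s_j=v_{(0,j)}+O(v^2)$. Since $X_n\ell(\zeta)=0$ and the sum \eqref{merge} is finite, $X_nI_\al=0$.

A rational function has finitely many poles, so each monomial occurs in only finitely many $I_\al$. Hence every formal series in the $I_\al$ is a formal functional killed by all $X_n$. The balanced monomials are the lowest terms of the monomials in the $I_\al$, and can be removed from $F$ degree by degree.
\end{proof}

\subsection{Generic momenta.}
Consider the ring of all complex functions of integer variables $M_1,M_2,\ldots$. Since $q$ is not a root of unity, the functions $M_i$ and $q^{M_i}$ are algebraically independent. Choose a prime ideal which contains no non-zero polynomial in them, and let $\K$ be the field of fractions of the quotient. Put $\Gamma=\Z\oplus\Z M_1\oplus\Z M_2\oplus\ldots$.

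From now on modes may have momenta in $\Gamma$. By substitution, $x_\al$, $\om_n(\al)$ and $F(T)$ become elements of $\K$. A function supported on finitely many affine hyperplanes is zero in $\K$, because it is killed by the product of their equations. Consequently, {\em an equality or a non-vanishing which holds for integer momenta outside finitely many hyperplanes holds in $\K$}. This applies to (ii), (iii), formulas \eqref{freq}--\eqref{merge} and Lemma~\ref{actions}.

We call $T$ {\em admissible} if it is divided into non-empty {\em blocks} with the following property: for integers $k_\al$, we have $\sum_{\al\in T}k_\al m_\al\in\Z$ if and only if $k_\al$ is constant on each block. The following facts are immediate.
\begin{itemize}
\item A family with integer momenta is admissible, with singletons as blocks.
\item A subfamily has integer momentum exactly when it is a union of blocks.
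\item If one mode is removed from each block, the remaining $m_\al$ and $q^{m_\al}$ are algebraically independent over $\C$.
\item Merging $S$ gives an admissible family, in which the blocks meeting $S$ have become one block.
\end{itemize}
A {\em pair} is a block $\{\al,\bar\al\}$; here $m_\al\notin\Z$. Given $F\neq0$, consider the admissible $T$ with $F(T)\neq0$ which have the fewest blocks. The shortest of these are called the {\em leading} families of $F$.

\begin{lem}\label{res}
{\em (a)} If $\om_n(T)=0$ for all $n$ not divisible by $N$, then $T$ is balanced.

{\em (b)} Let $\om=\sum_{n\geq0}\gamma_n\om_n$ be a finite sum with $\gamma_n\in\C$ and $\gamma_n\neq0$ for some $n\geq1$. If $T$ is admissible and $\om(T)=0$, then each block of $T$ is a singleton or a pair.
\end{lem}

\begin{proof}
We may discard the modes of momentum $0$.

(a) The $\beta_n$ and the powers of $p$ span $\C[\zeta]$. Hence the families $(x_\al)_{\al\in T}$ and $(x_{\bar\al})_{\al\in T}$ have the same power sums, and agree up to order. By (ii) and (iii), $x_\al$ determines $\al$.

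(b) Let $B=\{\al_1,\ldots,\al_k\}$ be a block with $k\geq2$, and put $Q_i=q^{m_{\al_i}}$. Let $\FF\subset\K$ be generated over $\C$ by all momenta in $T$ and by $x_\al,x_{\bar\al}$ for $\al\in T\setminus\{\al_1,\al_k\}$. Then $Q_1$ is transcendental over $\FF$, so $\FF(x_{\al_1},x_{\bar\al_1})$ is the function field of $C$ over $\FF$. Extend its valuation at $\infty$ to $\K$.

The element $\om(\al_1)$ has a pole, and $\om(\al_1)+\om(\al_k)\in\FF$. So $\om(\al_k)$ has a pole. Since $Q_1Q_k\in\FF^\times$, the element $Q_k$ is a unit. Hence $x_{\al_k}$ has a pole. It is a root of
$$(Q_k^N-1)\zeta^{N-1}+s_1(Q_k^{N-1}-1)\zeta^{N-2}+\ldots+s_{N-1}(Q_k-1),$$
so $Q_k^N-1$ is not a unit. As $Q_1$ reduces to $e^{2\pi i/N}$, this gives $(Q_1Q_k)^N=1$. But $Q_1Q_k=q^{m(B)}/(Q_2\cdots Q_{k-1})$. Therefore $k=2$ and $m(B)=0$. The second coefficient of the polynomial is now a unit, so only one of its roots has a pole. Both $x_{\al_2}$ and $x_{\bar\al_1}$ are such roots, and thus $\al_2=\bar\al_1$.
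\end{proof}

\subsection{Eigenfunctions of infinite degree.}
Fix an integer $m\neq0$, and let $\al$ range over the $N-1$ modes of momentum $m$.

\begin{lem}\label{eigen}
There are formal functionals $\phi_\al=v_\al+O(v^2)$ with the following properties.

{\em (a)} For every single block $B$ of momentum $m$ and every $n\geq0$, we have $(X_n\phi_\al)(B)=\om_n(\al)\phi_\al(B)$.

{\em (b)} Let $T$ be admissible, and let $\gamma_\al\in\K$ be not all zero. For each $k\geq1$ there is a block $B$ of length $k$ and momentum $m$, such that $B\sqcup T$ is admissible and $\sum_\al\gamma_\al\phi_\al(B)\neq0$.
\end{lem}

\begin{proof}
Put $x=x_\al$, $y=x_{\bar\al}$ and $\lambda=p(x)=p(y)$. Let operators act on powers of $z$ by $Dz^l=xq^lz^l$ and $\pa z^l=lz^l$. By (iii), $p(q^lx)\neq\lambda$ for $l\neq0,m$. So we can solve
$$(L-\lambda)\psi=\phi^0+\phi_\al z^m,\qquad \psi=1+\sum_{l\neq0,m}\psi_lz^l,$$
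degree by degree in $v$. The formal functionals $\psi_l,\phi^0,\phi_\al$ have momenta $l,0,m$ and no constant terms. By \eqref{lax}, $\chi=X_n\psi+A_n\psi$ satisfies
$$(L-\lambda)\chi=(X_n+A_n)(\phi^0+\phi_\al z^m).$$

(a) It suffices to treat integer momenta $m_1,\ldots,m_k$ with sum $m$, no proper non-empty partial sum of which is $0$ or $m$. Substitute
$$L=p(D)+\sum_{i=1}^k\ep_iz^{m_i}h_i(D),\qquad\ep_i^2=0,$$
where $z^{m_i}h_i(D)$ are the coordinate vectors of the modes of $B$. The value of a functional on $B$ is its coefficient of $\ep_1\cdots\ep_k$. Now $\phi^0$ and $X_n\phi^0$ become zero, while $\phi_\al$ and $X_n\phi_\al$ become multiples of $\ep_1\cdots\ep_k$. Let $\theta_l$ be the eigenvalue on $z^l$ of the operator $A_n$ at $L=p(D)$, so that $\theta_0-\theta_m=\om_n(\al)$. Then
$$(L-\lambda)(\chi-\theta_0\psi)=(X_n\phi_\al-\om_n(\al)\phi_\al)z^m.$$
The coefficient of $\prod_{i\in S}\ep_i$ in $\chi-\theta_0\psi$ is a multiple of $z^{m(S)}$, and it is zero for empty $S$. By induction it is zero for every proper $S$. The remaining term is killed by $L-\lambda$, since $p(y)=\lambda$. This proves (a).

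(b) Put $Q_i=q^{m_i}$, so that $Q_1\cdots Q_k=q^m$. The recursion for $\psi$ gives
$$\phi_\al(B)=\sum_{\tau\in S_k}\frac{\prod_{i=1}^kh_{\tau(i)}(Q_{\tau(1)}\cdots Q_{\tau(i-1)}x)}{\prod_{i=1}^{k-1}\bigl(\lambda-p(Q_{\tau(1)}\cdots Q_{\tau(i)}x)\bigr)}.$$
Regard this as a rational function of $Q_2,\ldots,Q_k$, for arbitrary fixed $h_i\in\operatorname{span}(\zeta,\ldots,\zeta^{N-1})$. Only the terms with $\tau(1)=k$ or $\tau(k)=k$ have a pole at $Q_k=1$. Taking residues successively at $Q_k=1,\ldots,Q_2=1$, we obtain
$$h_1(x)\prod_{i=2}^k\left(\frac{h_i(y)}{\dot p(y)}-\frac{h_i(x)}{\dot p(x)}\right),\qquad\dot p=\zeta\,\frac{dp}{d\zeta}.$$
Pick $\al$ with $\gamma_\al\neq0$. Choose $h_1$ non-zero at $x_\al$ and zero at the other roots of momentum $m$. For $i\geq2$ take $h_i=\zeta(\zeta-x)$ if $N\geq3$, and $h_i=\zeta$ if $N=2$. The factors in parentheses are then non-zero; for $N=2$ this is because $dp/d\zeta$ takes opposite values at $x$ and $y$.

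Thus $\sum\gamma_\al\phi_\al$ is a non-zero rational function. Take for $m_2,\ldots,m_k$ distinct variables $M_i$ not occurring in $T$, with $Q_2,\ldots,Q_k$ algebraically independent over the field generated by $\C$ and the $\gamma_\al$. The value of the function is then non-zero. Expanding each $h_i$ in the coordinate vectors of momentum $m_i$ gives the required block.
\end{proof}

\subsection{The coefficients $g_n$.}
The functionals $H_1,\ldots,H_{N-1}$ are polynomial coordinates on the space of constant operators. Subtracting a polynomial in them from $H_{N+i}$, we get $K_i\in\A$, $i\geq0$, which vanishes on constant operators and satisfies $\{\cdot,K_i\}_1=X_i$.

As $K_i$ has momentum $0$, it has no constant or linear term. By \eqref{merge} and Lemma~\ref{res}(a), its quadratic term is balanced. The linear part of the equation $X_iv_\al=\{v_\al,K_i\}_1$ gives
$$\om_i(\al)=\{v_\al,v_{\bar\al}\}_1\big|_{p(D)}\cdot K_i(\al,\bar\al).$$
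For $m_\al\neq0$ the first factor on the right is non-zero, since $\om_0(\al)=-m_\al$.

Write the $g_n$ as polynomials in $K=(K_0,\ldots,K_{r-1})$, $r\geq1$, with coefficients in $\C[H_1,\ldots,H_{N-1}]$. Let $e$ be the lowest degree in $K$ which occurs in any of them. Let $\bar g_n$ be the part of $g_n$ of degree $e$, with coefficients evaluated at $p(D)$. We choose $p$ so that the $\bar g_n$ are not all zero.

By \eqref{prod}, $g_n$ vanishes on a subfamily of an admissible family unless it is a union of at least $e$ blocks. On a union of $e$ blocks $B_i$,
\begin{equation}\label{gval}
g_n(B_1\sqcup\ldots\sqcup B_e)=\text{the coefficient of $\ep_1\cdots\ep_e$ in }\bar g_n\Bigl(\sum_i\ep_iK(B_i)\Bigr).
\end{equation}
This is zero unless each $B_i$ has momentum $0$ and is either a pair or of length at least $3$. For a family $T$, define a polynomial in $r$ variables by
$$P_T=\sum_n\om_n(T)\bar g_n.$$

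\begin{lem}\label{inj}
Let $j\geq0$ and $R=2r(j+e)$. Let $\pi_1,\ldots,\pi_R$ be pairs such that $T\sqcup\pi_1\sqcup\ldots\sqcup\pi_R$ is admissible. Put
$$E=\K[\ep_1,\ldots,\ep_R]/(\ep_1^2,\ldots,\ep_R^2),\qquad\sigma=\sum_i\ep_iK(\pi_i)\in E^r.$$
If $P_T\neq0$, then multiplication by $P_T(\sigma)$ is injective on the part $E_j$ of degree $j$.
\end{lem}

\begin{proof}
Let $\pi_i=\{\al_i,\bar\al_i\}$. Rescaling the $\ep_i$, we may replace $K(\pi_i)$ by $(\om_0(\al_i),\ldots,\om_{r-1}(\al_i))$. By admissibility, the $\al_i$ define a generic point of $(\C\times C)^R$ over the field generated by $\C$ and the coefficients of $P_T$. So it suffices to prove injectivity at one point of this variety.

Choose $r$ points of $\C\times C$ at which the vectors $(\om_0,\ldots,\om_{r-1})$ are linearly independent, and use each of them $2(j+e)$ times. This divides the $\ep_i$ into $r$ groups, with sums $\sigma_1,\ldots,\sigma_r$. Now $P_T(\sigma)$ is a non-zero homogeneous polynomial of degree $e$ in these sums.

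In characteristic zero, the inclusion matrix of the $i$-element subsets of a finite set in its $(i+1)$-element subsets has maximal rank \cite{G}. So, in the algebra generated by the $a$th group, multiplication by $\sigma_a$ is injective in degrees less than $j+e$. This algebra therefore agrees with a free graded $\K[\sigma_a]$--module in degrees at most $j+e$. Taking the tensor product, we see that $E$ agrees with a free $\K[\sigma_1,\ldots,\sigma_r]$--module in the same degrees. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{three}.}
Since $X$ preserves momentum, it is enough to treat functionals of a fixed momentum $\mu$. If $\mu=0$, we drop the term $g_0X_0$ before defining $e$ and choosing $p$. Then the following holds.
\begin{enumerate}
\item[$(*)$] If $T$ is admissible, $m(T)=\mu$, and some block of $T$ is neither a singleton nor a pair, then $P_T\neq0$.
\end{enumerate}
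Indeed, if $\bar g_n\neq0$ for some $n\geq1$, evaluate $P_T$ at a complex point where $\bar g_n$ does not vanish, and use Lemma~\ref{res}(b). Otherwise $P_T=-\mu\bar g_0\neq0$.

\begin{prop}\label{lead}
Let $F\neq0$ be a polynomial functional of momentum $\mu$ with $XF=0$. Then every leading family of $F$ is balanced.
\end{prop}

\begin{proof}
Let the leading families have $b$ blocks. By \eqref{merge}, the functionals $X_nF$ also vanish on admissible families with fewer than $b$ blocks.

{\em Step 1.} We show that if $T$ has $b$ blocks and $F(T)\neq0$, then all its blocks have momentum $0$. Suppose that a block $B$ has momentum $m\neq0$. Among all such $T$ and $B$, take those with $|T\setminus B|$ minimal. Write
$$T=B\sqcup T'\sqcup\pi_1\sqcup\ldots\sqcup\pi_j,$$
where the $\pi_i$ are pairs and no block of $T'$ is a pair. Using new variables $M_i$, add pairs $\pi_{j+1},\ldots,\pi_R$, with $R$ as in Lemma~\ref{inj}. For $J\subset\{1,\ldots,R\}$ put $\pi_J=\bigsqcup_{i\in J}\pi_i$ and $\ep^J=\prod_{i\in J}\ep_i$.

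Let $\mathcal B$ be the set of blocks $B'$ of momentum $m$ such that $B'\sqcup T'\sqcup\pi_1\sqcup\ldots\sqcup\pi_R$ is admissible. It contains $B$ and the singletons of momentum $m$. It is closed under merging, so \eqref{merge} defines an action of $X_n$ on functions on $\mathcal B$. Define $f:\mathcal B\to E_j$ by
$$f(B')=\sum_{|J|=j}F(B'\sqcup T'\sqcup\pi_J)\,\ep^J.$$
Then $f(B)\neq0$, and $f$ vanishes on all sufficiently long blocks.

Evaluate $\sum g_nX_nF=0$ on $B'\sqcup T'\sqcup\pi_J$, where $|J|=j+e$. This family has $b+e$ blocks. In a non-zero term of \eqref{prod}, the factor $g_n$ must therefore take exactly $e$ blocks, and $B'$ is not among them. If it takes a block of $T'$, that block has length at least $3$. What remains besides $B'$ is then shorter than $T\setminus B$, and the term vanishes by minimality. So $g_n$ takes $e$ pairs. In the expansion \eqref{merge} of $X_nF$, merging across blocks gives zero by the choice of $b$. Merging inside a block other than $B'$ gives zero by minimality. Using \eqref{gval} and $\om_n(\pi_i)=0$, we arrive at
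\begin{equation}\label{key}
\sum_n\bar g_n(\sigma)\bigl(X_n+\om_n(T')\bigr)f=0.
\end{equation}

On a singleton $\al$ this reads $P_{\al\sqcup T'}(\sigma)f(\al)=0$. By Lemma~\ref{eigen}(a), the function $f(\al)\phi_\al$ therefore satisfies \eqref{key}. So does
$$\hat f=f-\sum_{m_\al=m}f(\al)\phi_\al,$$
which vanishes on singletons. On a shortest block $B'$ with $\hat f(B')\neq0$ we would have $P_{B'\sqcup T'}(\sigma)\hat f(B')=0$, contrary to $(*)$ and Lemma~\ref{inj}. Hence $f=\sum f(\al)\phi_\al$, and some $f(\al)$ is non-zero. Applying Lemma~\ref{eigen}(b) to the coefficient of a suitable $\ep^J$, we find arbitrarily long blocks on which $f\neq0$. This is a contradiction.

{\em Step 2.} Let $T$ be a leading family. Write $T=T'\sqcup\pi_1\sqcup\ldots\sqcup\pi_j$, where no block of $T'$ is a pair, and add pairs as before. Put
$$f=\sum_{|J|=j}F(T'\sqcup\pi_J)\ep^J\neq0.$$
Evaluate $XF=0$ on $T'\sqcup\pi_J$ with $|J|=j+e$. Since $T$ is leading, all terms with a merging vanish, as do all terms in which $g_n$ takes a block of $T'$. We get $P_{T'}(\sigma)f=0$. By Lemma~\ref{inj} and $(*)$, all blocks of $T'$ are singletons. By Step 1 they have momentum $0$. So $T$ is balanced.
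\end{proof}

Now let $F$ be a polynomial functional of momentum $\mu$ with $XF=0$, and take $F_0$ from Lemma~\ref{actions}. Suppose that $F\neq F_0$, and let $T$ be a leading family of $F-F_0$. It is not balanced, so $\om_n(T)\neq0$ for some $n$ by Lemma~\ref{res}(a). By \eqref{merge}, $T$ is then a leading family of $X_n(F-F_0)=X_nF$. But $X_nF$ is a polynomial functional of momentum $\mu$, and it is killed by $X$ because $[X,X_n]=0$. This contradicts Proposition~\ref{lead}.

Hence $F=F_0$ is killed by all $X_n$, and $F\in\A$ by Theorem~\ref{two}. The converse and the statements on centralizers follow from Theorem~\ref{one}.\qed

\begin{rem}
The assumption on $q$ cannot be removed. The function $X_1\Res L^{1/N}$ is the residue of a commutator, and so lies in the image of $1-D$. If $q^m=1$ with $m\neq0$, and $X_1$ is defined, it follows that $u_1[m]$ is conserved.\qed
\end{rem}

\section{The case of $\mathfrak{gl}_N$.}

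For $N\nmid n$, the equation $X_n=\{\cdot,H_n\}_2$ is defined on all of $\M$. It preserves $u_N$ and the $H_k$ with $N\nmid k$.

\begin{thm}\label{four}
Let $N\nmid n$. A polynomial functional on $\M$ is killed by $X_n$ if and only if it is a polynomial in the $H_k$, $N\nmid k$, whose coefficients are polynomial functionals of $u_N$.
\end{thm}

\subsection{The obstruction.}
Put $\rho_n=\Res L^{n/N}$. By \eqref{grad} and \eqref{LU}, on $\M$ we have
\begin{equation}\label{anom}
X_nH_{kN}=\Tr\bigl([L^{k-1}U,L]A_n\bigr)=-\int u_N^{k-1}u_N'\,\rho_n.
\end{equation}
The next lemma shows that no polynomial correction can cancel this expression.

\begin{lem}\label{obs}
Suppose that $X_nR=\sum_{m\neq0}G_m\,\rho_n[m]$ on $\M_c$, where $R$ is a polynomial functional and $G_m\in\A$. Then all $G_m$ vanish.
\end{lem}

\begin{proof}
We may assume that $R$ has momentum $m\neq0$ and $X_nR=G\rho_n[m]$. For $N\nmid k$, the coefficient of $D$ in \eqref{lax} gives
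$$X_ku_{N-1}=u_{N-1}\cdot(\rho_k(qz)-\rho_k(z)).$$
So the formal functional $\Lambda=(q^m-1)^{-1}\log(u_{N-1}/s_{N-1})[m]$ satisfies $X_k\Lambda=\rho_k[m]$.

Put $\Phi=R-G\Lambda$, so that $X_n\Phi=0$. For $N\nmid k$, the functional $X_k\Phi$ is polynomial, has momentum $m\neq0$, and is killed by $X_n$. By Theorem~\ref{three} it is zero. By Lemma~\ref{res}(a), the monomials of lowest degree in $\Phi$ are balanced. As their momentum is $m$, this forces $\Phi=0$.

Suppose that $G\neq0$. Consider the line $p(D)+\tau s_{N-1}(z^m+z^{-m})D$, and a finite-dimensional affine subspace containing it on which $G\not\equiv0$. On this subspace $\Lambda=R/G$ is rational. Being also a power series, it is regular at $p(D)$, so its restriction to the line is rational. But on the line
$$(q^m-1)\Lambda=\frac{1-\sqrt{1-4\tau^2}}{2\tau},$$
which is not rational.
\end{proof}

\subsection{Proof of Theorem~\ref{four}.}
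Put $c=u_N[0]$. By the {\em order} of a monomial we mean its degree in the variables $u_N[m]$, $m\neq0$. Let $X_nF=0$, where $F$ has weight at most $d$.

We show by induction on $r$ that $F=\Phi(H)+R$, where both terms have weight at most $d$, and all monomials of $R$ have order at least $r$. Here $\Phi$ is a polynomial in variables $\mathbf h_k$ of weight $k$, whose coefficients are polynomial functionals of $u_N$, and $\Phi(H)$ is its value at $\mathbf h_k=H_k$. For $r=0$ take $\Phi=0$.

Given such a decomposition, \eqref{anom} yields
$$X_nR=\sum_{m\neq0}G_m(H)\rho_n[m],\qquad
G_m=\sum_{k\geq1}\frac{\pa\Phi}{\pa\mathbf h_{kN}}\,(u_N^{k-1}u_N')[-m].$$
Suppose that the lowest order occurring in the $G_m$ is at most $r$. Take the coefficient of a monomial of that order in the $u_N[m]$, $m\neq0$. On each $\M_c$ we get an equation of the form treated in Lemma~\ref{obs}. By that lemma and the algebraic independence of the $H_k$, this monomial occurs in no $G_m$. So the $G_m$ contain only terms of order greater than $r$.

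It follows that the coefficient in $R$ of each monomial of order $r$ is killed by $X_n$ on every $\M_c$. By Theorem~\ref{three} and Remark~\ref{param}, it is a polynomial in $c$ and the $H_k$ of weight at most $d-rN$. Moving these terms to $\Phi$ completes the induction step.

Once $rN>d$ we have $R=0$. The same $\Phi$ then serves for every $r$, and so all $G_m$ vanish. This means that
$$\sum_{k\geq1}\frac{\pa\Phi}{\pa\mathbf h_{kN}}\,u_N^{k-1}u_N'=0.$$
The powers of a non-constant Laurent polynomial are linearly independent. Hence $\pa\Phi/\pa\mathbf h_{kN}$ vanishes for non-constant $u_N$, and therefore identically. So $F=\Phi(H)$ does not involve the $H_{kN}$.\qed

\end{document}
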